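# Hirzebruch–Kummer surfaces of rigid line arrangements are rigid

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bauer and Catanese proved that the Hirzebruch–Kummer surface of exponent $n\ge4$ of the complete quadrangle is rigid. They conjectured the same for every rigid line arrangement and all large $n$. We prove this for every rigid arrangement of at least six lines, with the optimal uniform bound $n\ge4$. More generally, we determine when all deformations of the surface come from the arrangement. As applications, we characterize up to isomorphism the Kuranishi spaces of surfaces with ample canonical class, and we construct infinitesimally rigid surfaces of general type that are not aspherical.

## 1. Introduction

We work over $\mathbb C$. A compact complex manifold $S$ is *rigid* if and only if its Kuranishi space $\operatorname{Def}(S)$ has dimension zero [BC1, Theorem 2.3]. It is *infinitesimally rigid* if $H^1(S,\Theta_S)=0$.

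Let $\mathcal L=\{L_k\}_{k\in I}$ be an arrangement of $N$ distinct lines $L_k=\{\ell_k=0\}$ in $\mathbb P^2$. Let $\Sigma(\mathcal L)$ be the scheme of $N$-tuples of distinct lines with the same concurrent triples as $\mathcal L$. It is defined by the vanishing and nonvanishing of $3\times3$ determinants.

A *frame* is a set of four lines, no three concurrent. Only pencils and near-pencils contain no frame. Fixing a frame in $\mathcal L$ gives $\Sigma(\mathcal L)\cong \mathrm{PGL}_3\times\mathcal R(\mathcal L)$. Let $\operatorname{Def}(\mathcal L)$ be the analytic germ of $\mathcal R(\mathcal L)$ at $\mathcal L$. The arrangement is *rigid* if this germ has dimension zero, and *infinitesimally rigid* if it is a reduced point.

The Hirzebruch–Kummer surface $HK(n,\mathcal L)$ is the minimal resolution of the normalization of $\mathbb P^2$ in the field generated by all $\sqrt[n]{\ell_k/\ell_l}$.

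### Previous results

The best earlier results that I know of are the following.

* A few Hirzebruch–Kummer surfaces are ball quotients [Hi], and so are rigid by the Calabi–Vesentini theorem.
* For the complete quadrangle, $HK(n,\mathcal L)$ is infinitesimally rigid for $n\ge4$, and not for $n=3$ [BC1, Theorem 1.2, Proposition 8.1].
* Bauer and Catanese conjectured that $HK(n,\mathcal L)$ is rigid whenever $\mathcal L$ is rigid and $n\gg0$ [BC2, Conjecture 1.2]; see also [BC1, Question 1.6 I]. For a class of arrangements, they proved that the *equisingular* deformations of the *singular* cover are infinitesimally trivial [BC2, Theorem 1.3].
* Vakil showed that every singularity defined over $\mathbb Z$ occurs on a moduli space of surfaces, *up to smooth factors* [Va]. This gives no control over rigidity. Rigid surfaces that are not infinitesimally rigid were found in [BP]. One with ample canonical class and Kuranishi space $\operatorname{Spec}\mathbb C[x]/(x^2)$ was found in [BBP].

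### New results

In Theorems A and B, and in Sections 2–5, we assume:

> $\mathcal L$ has $N\ge6$ lines and contains a frame. Either $n\ge4$, or $n=3$ and no point lies on exactly three lines. We put $S=HK(n,\mathcal L)$.

**Theorem A.** *The surface $S$ is rigid if and only if $\mathcal L$ is rigid. In that case $K_S$ is ample and $\operatorname{Def}(S)\cong\operatorname{Def}(\mathcal L)$. In particular, $S$ is infinitesimally rigid if and only if $\mathcal L$ is.*

This applies, for instance, to the Hesse, dual Hesse and iterated Campedelli–Burniat arrangements, which are infinitesimally rigid [BC2, §2].

Both bounds are sharp. The complete quadrangle shows that $n=3$ cannot be allowed in general. Four general lines form a rigid arrangement, as do the five lines $xyz(x-z)(y-z)=0$. These give a Fermat surface and a blow-up of a product of two Fermat curves, neither of which is rigid. These two degenerate cases are tacitly excluded in [BC2].

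Theorem A follows from a criterion that also covers non-rigid arrangements. Let $\mathcal P$ be the set of *multiple points*, meaning points on at least three lines. Put $I_p=\{k:p\in L_k\}$. For $J\subset I$, put
$$\operatorname{Rel}(J)=\Big\{\rho\in\mathbb C^J:\sum\rho_k\ell_k=0\Big\}\subset\mathbb C^I .$$
Consider the condition
$$\operatorname{Rel}(I\setminus i)=\sum_{p\in\mathcal P,\ p\ne L_i\cap L_j}\operatorname{Rel}(I_p\setminus i)\qquad\text{for all } i\ne j. \tag{F}$$

**Theorem B.** *The following are equivalent:*

1. *$\mathcal L$ satisfies (F).*
2. *The Galois group acts trivially on $H^1(S,\Theta_S)$.*
3. *The natural map $\operatorname{Def}(\mathcal L)\to\operatorname{Def}(S)$ is an isomorphism.*

*When they hold, $K_S$ is ample.*

The next result removes the smooth factors from Vakil's theorem over $\mathbb C$.

**Theorem C.** *A complex analytic germ is the Kuranishi space of a smooth projective surface with ample canonical class if and only if it is isomorphic to the germ, at a complex point, of a scheme of finite type over $\mathbb Q$.*

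In particular, every fat point defined over $\overline{\mathbb Q}$ is the Kuranishi space of a rigid surface with ample canonical class.

**Theorem D.** *There is an arrangement $\mathcal L$ of twelve lines such that, for every $n\ge4$, the surface $HK(n,\mathcal L)$ is infinitesimally rigid, has ample canonical class, and has $\pi_2\neq0$.*

This answers [BC1, Question 1.5 A]. Frapporti and Gleissner [FG] answered its analogue in dimensions at least three and left the surface case open.

The idea of using the fibrations given by projection from the multiple points is proposed, as a heuristic, in the introduction of [BC1]. We carry it out as follows. The exceptional curves persist under deformation by projective normality. Each fibration then yields an extension of the hyperplane bundle, and a character argument shows that these extensions agree.

## 2. Condition (F)

Condition (F) is a strengthening of formality in the sense of Falk and Randell.

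**Lemma 2.1.** *Assume (F).*

(a) *Every line contains at least two multiple points.*

(b) *Let $i\neq j$ and $o=L_i\cap L_j$. For any multiple point $p_0\in L_i$,*
$$\operatorname{Rel}(I)=\operatorname{Rel}(I_{p_0})+\sum_{p\in\mathcal P\setminus o}\operatorname{Rel}(I_p\setminus i).$$

(c) *With $o$ as in (b), join two points of $\mathcal P\setminus o$ if they lie on a line of $\mathcal L$ that does not pass through $o$. The resulting graph is connected.*

*Proof.* (a) Suppose $L_j$ has at most one multiple point. Choose $i\ne j$ so that $L_i$ passes through that point, if it exists. No relation on the right side of (F) involves $j$. Hence $\ell_j$ is not in the span of the $\ell_k$ with $k\ne i,j$. These $N-2\ge4$ lines therefore pass through a point $q\notin L_j$.

Choose two of them, $L_k$ and $L_{k'}$, with $L_i\cap L_j\notin L_k$. The only multiple point of $L_k$ is $q$. By the same argument, all lines other than $L_k,L_{k'}$ are concurrent. This is impossible, since they include $L_j$ and two lines through $q$.

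(b) Some $\rho\in\operatorname{Rel}(I_{p_0})$ has $\rho_i\ne0$. So $\operatorname{Rel}(I)=\mathbb C\rho+\operatorname{Rel}(I\setminus i)$, and (F) applies.

(c) Let $\mathcal P'$ be a connected component. Let $J$ index the lines that meet $\mathcal P'$ and avoid $o$; then $J\neq\emptyset$. Let $v_o\in\mathbb C^3$ represent $o$. Define $c\in\mathbb C^I$ by $c_k=\ell_k(v_o)$ for $k\in J$, and $c_k=0$ otherwise.

If $p\in\mathcal P'$, then $c_k=\ell_k(v_o)$ for all $k\in I_p$. For every other multiple point $p$, the vector $c$ vanishes on $I_p$. Thus $c$ is orthogonal to every $\operatorname{Rel}(I_p)$, and by (b) to $\operatorname{Rel}(I)$. So $c=(\ell_k(v))_k$ for some $v\in\mathbb C^3$.

Since $c$ is nonzero and vanishes on $I_o$, the vector $v$ is a nonzero multiple of $v_o$. Hence $J=I\setminus I_o$. Every point of $\mathcal P\setminus o$ lies on a line avoiding $o$, so it belongs to $\mathcal P'$. ∎

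The next lemma uses the classical device of parallel redrawing.

**Lemma 2.2.** *If (F) fails, there is a nonconstant morphism from a Zariski neighbourhood of $0\in\mathbb A^1$ to $\mathcal R(\mathcal L)$ that sends $0$ to $\mathcal L$. In particular, rigid arrangements satisfy (F).*

*Proof.* Suppose (F) fails for $(i,j)$.

If $L_i$ meets the other lines in only two points, then $\mathcal L$ is a union of two pencils sharing $L_i$. One of them has at least four lines. Moving a line other than $L_i$ in that pencil changes a cross-ratio and gives the required morphism.

So assume that $L_i$ meets the other lines in at least three points. Choose $c\in\mathbb C^I$ with $c_i=0$ that is orthogonal to the right side of (F) but not to $\operatorname{Rel}(I\setminus i)$. Put
$$\ell_k^t=\ell_k+tc_k\ell_i .$$
If $p\in L_i$, the lines indexed by $I_p$ still pass through $p$. If $p\in\mathcal P\setminus L_i$, the forms $\ell_k^t$ still satisfy the relations $\operatorname{Rel}(I_p)$, so these lines remain concurrent. We get a morphism from a neighbourhood of $0$ to $\Sigma(\mathcal L)$.

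Suppose its derivative at $0$ is tangent to the $\mathrm{PGL}_3$-orbit. Then
$$c_k\ell_i=\ell_k\circ A+\lambda_k\ell_k\qquad(k\in I)$$
for some $A\in\operatorname{End}(\mathbb C^3)$ and scalars $\lambda_k$. The case $k=i$ shows that $A$ preserves $\ker\ell_i$. The other cases show that it preserves three distinct one-dimensional subspaces of $\ker\ell_i$, so it is scalar on $\ker\ell_i$.

After subtracting that scalar, $A=\ell_i(\cdot)\,v$ for some vector $v$. Then $c_k=\ell_k(v)$ for all $k\ne i$, so $c$ is orthogonal to $\operatorname{Rel}(I\setminus i)$. This contradiction shows that the induced morphism to $\mathcal R(\mathcal L)$ is nonconstant. ∎

## 3. The surfaces

We recall the standard description [Hi], [BC2, §3]. The singular cover is the normal complete intersection
$$X=\Big\{\sum\rho_kz_k^n=0\ \text{ for all }\rho\in\operatorname{Rel}(I)\Big\}\subset\mathbb P^{N-1}.$$
It maps to $\mathbb P^2$ by $z_k^n=\ell_k$, and it is smooth away from the preimage of $\mathcal P$.

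For $p\in\mathcal P$, the equations with $\rho\in\operatorname{Rel}(I_p)$ define a smooth connected complete intersection curve $C_p\subset\mathbb P^{|I_p|-1}$. It has
$$\omega_{C_p}=\mathcal O(d_p),\qquad d_p=(|I_p|-2)n-|I_p|.$$
Our assumption on $n$ gives $d_p>0$, so $C_p$ has genus at least two.

Near a point of $X$ over $p$, set $z_m=1$ for some $m\notin I_p$. The implicit function theorem eliminates the other $z_k$ with $k\notin I_p$. This identifies $X$ locally with the affine cone over $C_p$. Blowing up all the vertices gives $\sigma:S\to X$.

Let $E_p$ be the reduced exceptional divisor over $p$. It is a disjoint union of copies of $C_p$, each with normal bundle $\mathcal O(-1)$. Put
$$E=\sum_p E_p,\qquad U=S\setminus E,\qquad H=\sigma^*\mathcal O_X(1),\qquad D_k=\operatorname{div}_S(z_k).$$
The divisor $D_k$ is reduced. If $p\in L_k\cap\mathcal P$, then $D_k$ contains $E_p$, and $D_k-E_p$ cuts out $\{z_k=0\}\subset C_p$ on each component of $E_p$. Since $X$ is a normal complete intersection, the $z_k$ span $H^0(S,H)$.

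The sections $z_k$ with $k\in I_p$ generate $H(-E_p)$. They define a morphism
$$f_p:S\to C_p,\qquad f_p^*\mathcal O(1)=H(-E_p).$$
Each component of $E_p$ is a section of $f_p$, so $f_p$ has connected fibres.

The group $G=\mu_n^I$ acts on all these objects, and $G/\mu_n$ is the Galois group. We write characters of $G$ as *weights* $a\in(\mathbb Z/n)^I$, so that $z_k$ has weight $e_k$. Since $n\ge3$, the weights $e_l-e_k$ with $l\ne k$ are nonzero and pairwise distinct.

**Lemma 3.1.** *If $H^0(\mathcal O_{D_k}(D_k))$ has a nonzero element of weight $a$, then $a_k=-1$ and the lines $L_l$ with $a_l\ne0$ are concurrent.*

*Proof.* Multiplying by $z_k$ gives a nonzero section $s$ of $H|_{D_k}$ of weight $b=a+e_k$.

We claim that if $b_l\neq0$, then $s$ vanishes at every point of $D_k$ over $L_l$. Take $x\in X$ with $z_k(x)=z_l(x)=0$, and choose $m$ with $z_m(x)\ne0$. The $l$-th factor of $G$ fixes $x$, and it multiplies $s/z_m$ by a nontrivial character. The function $s/z_m$ is constant on the connected projective fibre $\sigma^{-1}(x)$, so it vanishes there. This proves the claim.

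Since $D_k$ is reduced, the case $l=k$ forces $b_k=0$. That is, $a_k=-1$.

Let $R$ be the union of the non-exceptional components of $D_k$. Every exceptional component meets $R$, and $H$ is trivial on it. Hence $s|_R\ne0$.

The invariant section $s^n|_R$ descends to a nonzero section of $\mathcal O(1)$ on $R/G=L_k$, which has exactly one zero. By the claim, it vanishes at $L_k\cap L_l$ for each $l\ne k$ with $a_l\ne0$. So all these points coincide. ∎

The following is standard; compare [Ma, §3] and [BBP, §§2–3].

**Proposition 3.2.** *The Kummer construction in families gives a closed embedding $\operatorname{Def}(\mathcal L)\to\operatorname{Def}(S)$ whose differential has image $H^1(S,\Theta_S)^G$. It is an isomorphism if and only if $G$ acts trivially on $H^1(S,\Theta_S)$.*

*Proof.* Let $Y=S/G$. This is the blow-up of $\mathbb P^2$ at $\mathcal P$. Let $\Delta\subset Y$ be the reduced total transform of $\mathcal L$. Blowing down the exceptional curves in families identifies the deformation space of the normal crossing pair $(Y,\Delta)$ with $\operatorname{Def}(\mathcal L)$ ([Va, Proposition 3.2], [BBP, §3]).

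For $\pi:S\to Y$ we have $(\pi_*\Theta_S)^G=\Theta_Y(-\log\Delta)$ [Pa, Proposition 4.1]. The inclusion of this sheaf of Lie algebras in $\pi_*\Theta_S$ induces the map of deformation functors. On tangent and obstruction spaces, that map is the inclusion
$$H^r(S,\Theta_S)^G\subset H^r(S,\Theta_S),\qquad r=1,2.$$
A map of germs with injective differential is a closed embedding. If the differential is bijective, then injectivity on obstruction spaces makes the map smooth, and hence an isomorphism. The converse is clear. ∎

## 4. The vanishing theorem

**Theorem 4.1.** *If (F) holds, then $G$ acts trivially on $H^1(S,\Theta_S)$.*

*Proof.* We work in the Zariski topology. Let $\xi\in H^1(S,\Theta_S)$ have weight $a\ne0$. We show that $\xi=0$.

The diagonal $\mu_n$ acts trivially on $S$, so $\sum a_k=0$. Choose $i\ne j$ with $a_i,a_j\ne0$. If $a$ is a difference of two basis vectors, order them so that $a=e_j-e_i$. Put $o=L_i\cap L_j$.

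Let $\widetilde S$ be the deformation over $\mathbb C[\epsilon]/(\epsilon^2)$ defined by $\xi$. Represent $\xi$ by a Čech cocycle $(\theta_{\alpha\beta})$ of weight $a$ on a cover by $G$-stable affine opens. Give $\epsilon$ the weight $-a$. The gluing maps $1+\epsilon\theta_{\alpha\beta}$ are then equivariant, so $G$ acts on $\widetilde S$.

We use the usual facts about lifting an effective divisor $D$ with local equation $h$. The map $\Theta_S\to\mathcal O_D(D)$, $\theta\mapsto\theta(h)/h$, sends $\xi$ to a class
$$\operatorname{ob}(D)\in H^1(\mathcal O_D(D)).$$
This class vanishes exactly when $D$ has a flat lift to $\widetilde S$. The lifts then form a torsor under $H^0(\mathcal O_D(D))$. Two $G$-invariant lifts differ by an element of weight $a$.

**Step 1: the fibrations extend.** This is an infinitesimal form of the known stability of irrational pencils (Siu, Beauville, Catanese).

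Write $f=f_p$ and $C=C_p$. By relative duality, $R^1f_*\mathcal O_S=(f_*\omega_{S/C})^\vee$. By Fujita's theorem [Fu], every quotient line bundle of $f_*\omega_{S/C}$ has nonnegative degree. Since $\deg\Theta_C<0$,
$$H^0(C,\Theta_C\otimes R^1f_*\mathcal O_S)=\operatorname{Hom}(f_*\omega_{S/C},\Theta_C)=0.$$
The Leray sequence now gives $H^1(S,f^*\Theta_C)=H^1(C,\Theta_C)$. Hence $df(\xi)=f^*\xi_p$ for a unique $\xi_p\in H^1(C,\Theta_C)$, which has weight $a$. This says that $f_p$ extends to a morphism from $\widetilde S$ to the deformation of $C_p$ defined by $\xi_p$.

Suppose $p\ne o$. Then one of $i,j$ is not in $I_p$, and the corresponding factor of $G$ acts trivially on $C_p$. So $\xi_p=0$, and $f_p$ extends to
$$\widetilde f_p:\widetilde S\to C_p .$$
This extension is unique, because $H^0(S,f^*\Theta_C)=0$. It is therefore equivariant.

**Step 2: the exceptional curves lift.** Let $q\in\mathcal P$, and let $\Gamma\cong C_q$ be a component of $E_q$. Fix $k\in I_q$. By Lemma 2.1(a), $L_k$ contains a multiple point $p\ne q$. Consider
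$$D=D_k-E_p=f_p^*\{z_k=0\}.$$
A divisor on a smooth curve lifts to every deformation of the curve. So $D$ lifts by Step 1, and $\operatorname{ob}(D)=0$.

Write $D=\Gamma+D'$. By the Leibniz rule, $\operatorname{ob}(D)|_\Gamma$ is the image of $\operatorname{ob}(\Gamma)$ under
$$H^1(\mathcal O_\Gamma(\Gamma))\to H^1(\mathcal O_\Gamma(\Gamma+D')).$$
Since $D'$ cuts out $\{z_k=0\}$ on $\Gamma$, this map is multiplication by $z_k$ from $H^1(C_q,\mathcal O(-1))$ to $H^1(C_q,\mathcal O)$. We conclude that
$$z_k\cdot\operatorname{ob}(\Gamma)=0\qquad\text{for all }k\in I_q.$$

By Serre duality, $\operatorname{ob}(\Gamma)$ is a linear form on $H^0(C_q,\mathcal O(d_q+1))$ that vanishes on every subspace $z_kH^0(C_q,\mathcal O(d_q))$. These subspaces span, because $C_q$ is projectively normal and $d_q\geq0$. Hence $\operatorname{ob}(\Gamma)=0$.

Thus each $E_q$ has a lift $\widetilde E_q$. It is unique, since the normal bundle is negative, and so it is $G$-invariant.

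**Step 3: the line bundle $H$ extends.** For $p\in\mathcal P\setminus o$, put
$$\widetilde H_p=\widetilde f_p^{\,*}\mathcal O(1)\otimes\mathcal O(\widetilde E_p).$$
This is a $G$-linearized extension of $H$. For $k\in I_p$, it has a section $z_k^{(p)}=\widetilde f_p^{\,*}z_k\otimes1$ of weight $e_k$ that extends $z_k$. These sections satisfy
$$\sum_k\rho_k\big(z_k^{(p)}\big)^n=0\qquad\text{for }\rho\in\operatorname{Rel}(I_p).\tag{1}$$

Suppose $p,q\in\mathcal P\setminus o$ lie on a line $L_k$ that avoids $o$. The zero divisors of $z_k^{(p)}$ and $z_k^{(q)}$ are invariant lifts of $D_k$. The lines $L_i,L_j,L_k$ are not concurrent, so by Lemma 3.1 the weight $a$ does not occur in $H^0(\mathcal O_{D_k}(D_k))$. Hence the two lifts coincide.

There is therefore a unique isomorphism $\widetilde H_p\to\widetilde H_q$ sending $z_k^{(p)}$ to $z_k^{(q)}$. It is equivariant, and it reduces to the identity of $H$. Using a spanning tree of the graph in Lemma 2.1(c), we identify all the $\widetilde H_p$ with one linearized extension $\widetilde H$ of $H$.

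**Step 4: the map $\sigma$ extends.** Let $k\ne i$, and let $p,q\in L_k\cap(\mathcal P\setminus o)$. Then
$$z_k^{(p)}-z_k^{(q)}=\epsilon s,$$
where $s\in H^0(S,H)$ has weight $a+e_k$. If $s\ne0$, then $a=e_l-e_k$ for some $l$. By our choice of $i$, this forces $k=i$. Hence $s=0$.

For $k\ne i$ we may thus define $\widetilde z_k=z_k^{(p)}$, using any multiple point $p\ne o$ of $L_k$. Such a point exists by Lemma 2.1(a). Also choose a multiple point $p_0\ne o$ on $L_i$, and put $\widetilde z_i=z_i^{(p_0)}$.

By (1), the equation $\sum\rho_k\widetilde z_k^{\,n}=0$ holds for $\rho\in\operatorname{Rel}(I_{p_0})$. It also holds for $\rho\in\operatorname{Rel}(I_p\setminus i)$ whenever $p\in\mathcal P\setminus o$. By Lemma 2.1(b), it holds for all $\rho\in\operatorname{Rel}(I)$.

The sections $\widetilde z_k$ generate $\widetilde H$, so they define a morphism $\widetilde S\to X$ extending $\sigma$. Since $\sigma|_U$ is an open embedding, this trivializes the deformation of $U$. Thus $\xi|_U=0$.

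**Step 5: restriction to $U$ is injective.** For $m\ge1$, the bundle $\Theta_S(mE)|_E$ is an extension of $\mathcal O_E((m+1)E)$ by $\Theta_E(mE)$. Both have negative degree on every component, so it has no sections. All the maps
$$H^1(\Theta_S((m-1)E))\to H^1(\Theta_S(mE))$$
are therefore injective. Their direct limit is $H^1(U,\Theta_U)$. Hence $\xi=0$. ∎

## 5. Proofs of Theorems A and B

*Proof of Theorem B.* Proposition 3.2 gives (2)⇔(3), and Theorem 4.1 gives (1)⇒(2).

For (2)⇒(1), suppose (F) fails for $(i,j)$, and put $o=L_i\cap L_j$. Choose $c\in\mathbb C^I$ orthogonal to the right side of (F) but not to $\operatorname{Rel}(I\setminus i)$. Define a first-order deformation $\widetilde X$ of the complete intersection $X$ by
$$\sum_k\rho_kz_k^n=\epsilon\,(\rho\cdot c)\,z_i^{n-1}z_j,\qquad\rho\in\operatorname{Rel}(I).\tag{2}$$
Its normal vector field $\nu$ has weight $e_j-e_i$.

Near a point over $p\in\mathcal P$, eliminate variables as in Section 3. Only the equations (2) with $\rho\in\operatorname{Rel}(I_p)$ remain. There are two cases.

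* If $p=o$, these equations are homogeneous of degree $n$ in the local variables.
* If $p\ne o$, then $\rho\cdot c=\lambda\rho_i$ on $\operatorname{Rel}(I_p)$ for some constant $\lambda$. When $i\notin I_p$, the equations are undeformed. When $i\in I_p$, they become undeformed in the coordinate $z_i-\epsilon\lambda z_j/n$.

In both cases $\widetilde X$ is locally the cone over a deformation of $C_p$. Blowing up the vertex sections gives a deformation $\widetilde S$ of $S$ that agrees with $\widetilde X$ on $U$. Its class restricts on $U$ to a class of weight $e_j-e_i$. It suffices to show that this restriction is nonzero, for then the class of $\widetilde S$ is not invariant.

Suppose it is zero. Since $X$ is normal and $X\setminus U$ is finite, $\mathcal O_{\widetilde X}$ is the direct image of its restriction to $U$. So $\widetilde X$ is trivial, and $\nu$ comes from $H^0(\Theta_{\mathbb P^{N-1}}|_X)$.

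By the Euler sequence and $H^1(\mathcal O_X)=0$, this space is spanned by the fields $z_l\,\partial/\partial z_k$. Only $z_j\,\partial/\partial z_i$ has weight $e_j-e_i$. That field does not change the equations with $\rho\in\operatorname{Rel}(I\setminus i)$, whereas $\nu$ does. This is a contradiction.

Finally, assume (F). By Lemma 2.1(a), the multiple points are not collinear. The map $f_p$ contracts no component of $E_p$, and any non-exceptional curve that it contracts lies over a line through $p$. So $S\to\prod_pC_p$ is finite, and $S$ contains no rational curve. For $p\neq q$, the map $S\to C_p\times C_q$ is generically finite, so $S$ is of general type. Hence $K_S$ is ample. ∎

*Proof of Theorem A.* If $S$ is rigid, then so is $\mathcal L$, by Proposition 3.2. If $\mathcal L$ is rigid, it satisfies (F) by Lemma 2.2, and Theorem B applies. ∎

## 6. Proof of Theorem D

Call an arrangement *constructible* if it can be ordered so that the first four lines form a frame and each later line passes through two distinct intersection points of earlier lines. Once the frame is fixed, each later line is determined, over any base scheme. So $\mathcal R(\mathcal L)$ is a reduced point.

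Here is the basic example. Start with the frame $x=0$, $x=1$, $y=0$, $y=1$, and add the line at infinity $L_\infty$ and the line $x=y$.

* For $c\ge1$, from $x=c$ construct $x-y=c$ through $(c,0)$, and then $x=c+1$ through $(c+1,1)$.
* For $c\le0$, from $x=c$ construct $x-y=c-1$ through $(c,1)$, and then $x=c-1$ through $(c-1,0)$.
* Construct $y=c$ through $(c,c)$.

In each step the second point lies at infinity. So for $R\geq1$ the grid
$$\mathcal G_R=\{L_\infty\}\cup\{x=c,\ \ y=c,\ \ x-y=c\ :\ c\in\mathbb Z,\ |c|\le R\}$$
is constructible.

Now let $\mathcal L$ consist of the twelve lines
$$L_\infty,\qquad x=0,1,2,\qquad y=0,1,\qquad x-y=-1,0,1,2,\qquad x+y=1,\qquad 4y=x+1 .$$
The first ten are constructed as above. The eleventh joins $(1,0)$ to $(0,1)$, and the twelfth joins $(-1,0)$ to $(3,1)$. So $\mathcal L$ is constructible. By Theorem A, $S=HK(n,\mathcal L)$ is infinitesimally rigid and $K_S$ is ample.

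The lines $x=y$, $x+y=1$ and $4y=x+1$ bound a closed real triangle $T$ with vertices $(\frac12,\frac12)$, $(\frac13,\frac13)$ and $(\frac35,\frac25)$. It lies in the open unit square, which the other nine lines avoid. Choose a convex open neighbourhood $\Omega\subset\mathbb C^2$ of $T$ that avoids these nine lines. Scale the affine equations of the three sides so that $\ell_1+\ell_2+\ell_3=1$.

The other $\ell_k$ have holomorphic $n$-th roots on $\Omega$. Hence $S$ has an open subset isomorphic to the preimage $\Omega'$ of $\Omega$ in
$$M=\{w_1^n+w_2^n+w_3^n=1\}\subset\mathbb C^3,\qquad w_k^n=\ell_k .$$
The preimage of $T$ in $M$ is the join $J=\mu_n*\mu_n*\mu_n$, which is simply connected. By Pham's theorem, $J$ is a deformation retract of $M$ [Mi, §9].

The Milnor fibre $M$ contains a vanishing cycle, which has self-intersection $-2$. By the Hurewicz theorem, its class is represented by a map $S^2\to J\subset\Omega'$. Since $\Omega'$ is open in both $M$ and $S$, the resulting spherical class in $H_2(S,\mathbb Z)$ also has square $-2$. So $\pi_2(S)\ne0$. ∎

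## 7. Proof of Theorem C

We use Mnëv's universality theorem in the following form ([La, Theorem I.14], [Ca, Theorem 5.3]).

> For every affine scheme $Z$ of finite type over $\mathbb Z$, there is a rank three matroid such that $\mathrm{PGL}_3$ acts freely on its scheme of realizations, and the quotient is an open subscheme of some $Z\times\mathbb A^r$ that surjects onto $Z$.

Dualizing points to lines, we get a smooth surjection $\Sigma(\mathcal B)\to Z_{\mathbb C}$ for some arrangement $\mathcal B$. We must remove the extra parameters without creating unwanted incidences. The version of Kapovich and Millson has no extra parameters, but it allows lines to coincide and so cannot be used here; see [BBP, §1].

Below, *rational* means defined over $\mathbb Q$.

**Lemma 7.1.** *Let $\mathcal A$ and $\mathcal B$ be disjoint nonempty finite sets of lines, with the lines of $\mathcal A$ rational. There is a constructible arrangement $\mathcal A'\supset\mathcal A$, disjoint from $\mathcal B$, such that every concurrent triple of $\mathcal A'\cup\mathcal B$ is contained in $\mathcal A'$ or in $\mathcal A\cup\mathcal B$.*

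*Proof.* Take as $L_\infty$ a rational line through no intersection point of $\mathcal A\cup\mathcal B$. Let $W$ be the set of those intersection points that lie on a line of $\mathcal B$. Scale the rational affine coordinates so that the rational points of $W$ are integral and each $A\in\mathcal A$ contains an integral point. Write $A\cap\mathbb Z^2=P_A+\mathbb Zw_A$.

*Choice of a lattice.* A line that is not rational has at most one rational point. So the affine rational points on the lines of $\mathcal B$ are covered by finitely many rational lines $\{\beta_r=0\}$, none having the direction of a line of $\mathcal A$. Take $\beta_r$ with integer coefficients, and let $\beta_r^0$ be its linear part. Choose distinct odd primes $m_r$ such that $m_r\nmid\beta_r^0(w_A)$ for all $A$. Put
$$\Lambda=\{P\in\mathbb Z^2:\ \beta_r(P)\equiv1\pmod{m_r}\ \text{ for all }r\}.$$
Then $\Lambda$ meets no line of $\mathcal B$. By the Chinese remainder theorem, it contains infinitely many points of each $A\in\mathcal A$.

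The set $\Lambda$ is a coset of the kernel of a surjection $\mathbb Z^2\to\mathbb Z/m$, where $m=\prod m_r$ is odd. After an affine automorphism of $\mathbb Z^2$, we may assume $\Lambda=\mathbb Z\times m\mathbb Z$.

*Choice of a grid.* For an integer $h$, put $u=(1,hm)$ and $v=(1,(h+1)m)$. The vectors $u$, $v$, $u+v$ are primitive in $\mathbb Z^2$, and any two of them form a basis of $\Lambda$. A *grid line* is a line through a point of $\Lambda$ in one of these three directions.

Nonparallel grid lines meet in $\Lambda$. By primitivity, all integral points of a grid line lie in $\Lambda$. So no grid line contains a rational point of $W$. Each other point of $W$ lies on at most one rational line.

For large $h$, the three directions avoid any given finite set of directions. We may therefore assume that no grid line meets $W$, and that no line of $\mathcal A\cup\mathcal B$ has a grid direction.

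*Conclusion.* Form $\mathcal G_R$ in the coordinates given by the basis $u,v$. It consists of $L_\infty$ and grid lines. For large $R$, each line of $\mathcal A$ contains two intersection points of $\mathcal G_R$. So $\mathcal A'=\mathcal G_R\cup\mathcal A$ is constructible.

No line of $\mathcal G_R$ meets $W$, and no line of $\mathcal B$ contains an intersection point of $\mathcal G_R$. Hence no concurrent triple contains both a line of $\mathcal G_R$ and a line of $\mathcal B$. ∎

*Proof of Theorem C.* Smooth surfaces with ample canonical class form a Deligne–Mumford stack locally of finite type over $\mathbb Q$. Their Kuranishi spaces are the germs of its étale charts at complex points. This proves necessity.

Conversely, let $Z\subset\mathbb A^e_{\mathbb Q}$ be affine, and let $\zeta\in Z(\mathbb C)$.

*Removing rational curves.* After a rational translation, no coordinate of $\zeta$ is a cube root of unity. Replace $Z$ by its étale neighbourhood
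$$\{(x,y):\ x\in Z,\quad y_k^2=x_k^3-1,\quad y_k\ne0\ \text{ for all }k\},$$
and replace $\zeta$ by a point above it. The germ is unchanged. Now $Z$ lies in a product of elliptic curves, so every morphism from a nonempty open subset of $\mathbb A^1$ to $Z_{\mathbb C}$ is constant.

*Slicing.* Take a smooth morphism $\psi:\Sigma(\mathcal B)\to Z_{\mathbb C}$ as above, with $\psi(\mathcal B)=\zeta$. Let $d>0$ be its relative dimension. Choose rational lines $M_1,M_2\notin\mathcal B$ such that the points $B\cap M_r$, for $B\in\mathcal B$ and $r=1,2$, are all distinct.

On the open subscheme of $\Sigma(\mathcal B)$ where this remains true, these points define a locally closed embedding in $(M_1\times M_2)^{|\mathcal B|}$. So some $d$ of them give local coordinates at $\mathcal B$ on the smooth fibre $\psi^{-1}(\zeta)$. Let $\tau$ be the map to $(\mathbb P^1)^d$ that they define. Then $(\psi,\tau)$ is étale on a Zariski neighbourhood of $\mathcal B$.

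The image of this neighbourhood is open, so it contains a point $(\zeta,t)$ with $t$ rational. Replace $\mathcal B$ by a preimage of that point in the neighbourhood.

We now have distinct rational points $P_1,\dots,P_d$, each on exactly one line of $\mathcal B$. Let $V\subset\Sigma(\mathcal B)$ be the subscheme on which each $P_s$ stays on its line. Then $\psi:V\to Z_{\mathbb C}$ is étale at $\mathcal B$.

*Fixing the points $P_s$.* Let $\mathcal A$ consist of two general rational lines through each $P_s$. The only concurrent triples of $\mathcal A\cup\mathcal B$ not contained in $\mathcal B$ are the $d$ triples at the points $P_s$. Take $\mathcal A'$ from Lemma 7.1, and put $\mathcal L=\mathcal A'\cup\mathcal B$.

Fixing the initial frame of $\mathcal A'$ fixes all of $\mathcal A'$ scheme-theoretically. By Lemma 7.1, the remaining equations of $\mathcal R(\mathcal L)$ are exactly those of $V$. So $\mathcal R(\mathcal L)$ is an open neighbourhood of $\mathcal B$ in $V$, and
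$$\operatorname{Def}(\mathcal L)\cong(Z_{\mathbb C},\zeta).$$

Suppose (F) failed for $\mathcal L$. Compose the morphism of Lemma 2.2 with $\psi$, which is étale at $\mathcal L$. This gives a nonconstant morphism from an open subset of $\mathbb A^1$ to $Z_{\mathbb C}$, which is impossible.

So (F) holds. By Theorem B, for every $n\ge4$ the surface $HK(n,\mathcal L)$ has ample canonical class and Kuranishi space $(Z_{\mathbb C},\zeta)$. ∎

## References

* **[BC1]** I. Bauer, F. Catanese, *On rigid compact complex surfaces and manifolds*, Adv. Math. 333 (2018), 620–669; arXiv:1609.08128.
* **[BC2]** I. Bauer, F. Catanese, *Del Pezzo surfaces, rigid line configurations and Hirzebruch–Kummer coverings*, arXiv:1803.02984.
* **[BP]** I. Bauer, R. Pignatelli, *Rigid but not infinitesimally rigid compact complex manifolds*, Duke Math. J. 170 (2021).
* **[BBP]** C. Böhning, H.-C. Graf von Bothmer, R. Pignatelli, *A rigid, not infinitesimally rigid surface with K ample*, arXiv:2010.14371.
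* **[Ca]** D. Cartwright, *Lifting matroid divisors on tropical curves*, arXiv:1502.03759.
* **[FG]** D. Frapporti, C. Gleissner, *Rigid manifolds of general type with non-contractible universal cover*, arXiv:2104.06775.
* **[Fu]** T. Fujita, *On Kähler fiber spaces over curves*, J. Math. Soc. Japan 30 (1978).
* **[Hi]** F. Hirzebruch, *Arrangements of lines and algebraic surfaces*, in Arithmetic and Geometry II, Birkhäuser, 1983, 113–140.
* **[La]** L. Lafforgue, *Chirurgie des grassmanniennes*, CRM Monograph Series 19, 2003.
* **[Ma]** M. Manetti, *On the moduli space of diffeomorphic algebraic surfaces*, Invent. Math. 143 (2001).
* **[Mi]** J. Milnor, *Singular Points of Complex Hypersurfaces*, Ann. of Math. Studies 61, 1968.
* **[Pa]** R. Pardini, *Abelian covers of algebraic varieties*, J. Reine Angew. Math. 417 (1991).
* **[Va]** R. Vakil, *Murphy's law in algebraic geometry: badly-behaved deformation spaces*, Invent. Math. 164 (2006).
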